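\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}\ }%
{\hfill$\square$\par\medskip}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Coupling Theorem\\ for Well Posed Differential Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Colombo, Garavello and Tandy proved that two Lipschitz processes in
  complete metric spaces, each parametrized by the state of the other,
  can be coupled into a single global process. We give a short,
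  self-contained proof. When a time partition is refined, the Euler
  polygonal moves by at most a constant times the decrease in the sum
  of the squared steps. This inequality replaces the generation
  theorem on which the original proof relies, and it yields the
  optimal leading constant in the tangency estimate.

  \medskip

  \noindent\textbf{Keywords:} Processes in Metric Spaces; Coupled
  Problems; Euler Polygonals.

  \medskip

  \noindent\textbf{MSC~2020:} 34G20; 47H20.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that two evolution equations are well posed for each fixed
value of a parameter, and let the solution of each be the parameter of
the other. By~\cite[Theorem~2.6]{CGT}, the resulting system is again
well posed. Only metric properties of the two solution operators are
involved, so that in~\cite{CGT} the same statement serves for ordinary
differential equations, renewal equations, measure valued balance laws
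and scalar conservation laws.

The proof in~\cite{CGT} freezes the two parameters to obtain a local
flow $F$, and checks that $F$ meets the hypotheses of a generation
theorem of Colombo and Guerra~\cite{CG}. The convergence of the
approximations, the composition law and the tangency to $F$ all come
from that theorem. Here we prove them directly, using no external
result.

The idea is the following. Splitting a time step into two steps of
lengths $\alpha$ and $\beta$ changes the approximate solution by at
most a constant times
\begin{displaymath}
  2 \, \alpha \, \beta = (\alpha+\beta)^2 - \alpha^2 - \beta^2 \,,
\end{displaymath}
which is exactly the decrease in the sum $Q$ of the squared steps.
Along any sequence of splittings, these errors therefore telescope.
Since $Q$ is small for fine partitions, Euler polygonals converge. The
resulting error estimate, read on the partition with a single step, is
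the tangency condition.

\medskip

Several general theories produce a flow from its local approximations.
For differential equations in metric spaces we refer to~\cite{Aubin,
  CB, CG, KM, Lorenz, Panasyuk}. Closest to the present argument is
the nonlinear sewing lemma~\cite{AB, Bailleul, BL, FPM}, in particular
the version of Curry and Manchon~\cite[Theorem~3.6]{CM}, which allows
for time dependent spaces. There, two partitions are compared in two
stages. First, points are deleted in an order chosen through the
pigeonhole principle, and the errors are summed by a zeta series.
Then, this bound is applied within each step of the coarser partition
and the contributions are added up, see~\cite[Lemmas~3.7 and~3.8]{CM}.
Lemma~\ref{lem:refine} below replaces both stages with the identity
displayed above: the points may be taken in any order and no series
appears. Nor do we need dyadic partitions, differential inequalities
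or a fixed point argument. The saving comes from the bilinear form of
the splitting error in the coupling problem. We do not reprove the
general theorems just cited, whose hypotheses are weaker.

The other ingredients are known. The one step estimates in
Lemma~\ref{lem:step} are the computations of~\cite[\S~5.1]{CGT}, and
two of them are time dependent forms of conditions E1 and E2 for arc
fields~\cite{CB}. Obtaining the composition law by joining partitions
is standard in the sewing lemma. The uniqueness argument is a discrete
form of the error formula~\cite[Theorem~2.9]{Bressan}. Paying for
errors with the decrease of a quadratic functional is reminiscent of
Glimm's interaction potential~\cite{Glimm}, and majorants that are
monotone under refinement are classical in product
integration~\cite{GJ}.

\medskip

Section~\ref{sec:results} contains the definitions and the statement.
The example in Section~\ref{sec:example} shows that the constants are
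sharp, and that a misprinted constant in~\cite{CGT} has to be
corrected. The whole proof is in Section~\ref{sec:details}.

\section{Definitions and Abstract Results}
\label{sec:results}

The terminology is that of~\cite{CGT, CG}; the numbering
in~\cite{CGT} refers to its detailed version. Throughout, $I$ is a
real interval of finite length $T$, see Remark~\ref{rem:unbounded} for
unbounded intervals. Given a metric space $(X,d)$ and sets
$\D_t \subseteq X$, for $t \in I$, we write
\begin{align*}
  \A & = \left\{ (t,s,x) \colon s,t \in I,\ s \leq t,\ x \in \D_s \right\},
  \\
  \A_F & = \left\{ (\tau,s,x) \colon (s+\tau,s,x) \in \A \right\}.
\end{align*}

\begin{definition}
  \label{def:process}
  A map $P \colon \A \to X$ is a \emph{global process} with domains
  $\D_t$ if, for $s \leq r \leq t$ in $I$ and $x \in \D_s$,
  \begin{displaymath}
    P(s,s)x = x \,, \qquad
    P(t,s)x \in \D_t \,, \qquad
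    P(t,r) \, P(r,s) x = P(t,s) x \,.
  \end{displaymath}
\end{definition}

\begin{definition}
  \label{def:flow}
  A continuous map $F \colon \A_F \to X$ is a \emph{local flow} if
  $F(0,s)x = x$ and $F(\tau,s)x$ is Lipschitz continuous in
  $(\tau,x)$, uniformly in $s$.
\end{definition}

\noindent As in~\cite[Theorem~2.6]{CGT}, the domain of a local flow
may depend on time.

\begin{definition}
  \label{def:param}
  Let $(\U,d_\U)$ and $(\W,d_\W)$ be metric spaces. A \emph{Lipschitz
    process on $\U$ parametrized by $\W$} is a family
  $(P^w)_{w \in \W}$ of global processes on $\U$, with common domains
  $\D^\U_t$, such that for some positive constants $C_u$, $C_t$, $C_w$
  \begin{align}
    \label{eq:Hu}
    d_\U \left( P^w(t,s)u, P^w(t,s)u' \right)
    & \leq e^{C_u (t-s)} \, d_\U(u,u') \,,
    \\
    \label{eq:Ht}
    d_\U \left( P^w(t,s)u, P^w(t',s)u \right)
    & \leq C_t \, |t-t'| \,,
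    \\
    \label{eq:Hw}
    d_\U \left( P^w(t,s)u, P^{w'}(t,s)u \right)
    & \leq C_w \, (t-s) \, d_\W(w,w')
  \end{align}
  for all $s,t,t' \in I$ with $t,t' \geq s$, all $u,u' \in \D^\U_s$
  and all $w,w' \in \W$.
\end{definition}

From now on, $\U$ and $\W$ are complete, $P^w$ is a Lipschitz process
on $\U$ parametrized by $\W$, and $P^u$ is a Lipschitz process on $\W$
parametrized by $\U$, with domains $\D^\W_t$. The constants $C_u$,
$C_t$, $C_w$ are the same for both.

The domains need not be closed. However, by~\eqref{eq:Hu} and
completeness, $P^w(t,s)$ has a unique continuous extension mapping
$\overline{\D^\U_s}$ into $\overline{\D^\U_t}$, and all relations in
Definitions~\ref{def:process} and~\ref{def:param} persist by
continuity. The same holds for $P^u$. We keep the same names for these
extensions and set
\begin{displaymath}
  X = \U \times \W \,, \qquad
  d = d_\U + d_\W \,, \qquad
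  \D_t = \overline{\D^\U_t} \times \overline{\D^\W_t} \,.
\end{displaymath}
Freezing both parameters at the start of a time step defines on $\A_F$
the map
\begin{equation}
  \label{eq:F}
  F(\tau,s)(u,w) = \left( P^w(s+\tau,s)u ,\, P^u(s+\tau,s)w \right) .
\end{equation}
We abbreviate $F_{t,s} = F(t-s,s)$, so that $F_{t,s}$ maps $\D_s$ into
$\D_t$.

\begin{definition}
  \label{def:polygonal}
  For a partition $\pi = \{s = t_0 < t_1 < \dots < t_n = t\}$ of
  $[s,t] \subseteq I$, the \emph{Euler polygonal}
  $F^\pi \colon \D_s \to \D_t$ and the number $Q(\pi)$ are
  \begin{displaymath}
    F^\pi = F_{t_n,t_{n-1}} \circ \dots \circ F_{t_1,t_0} \,,
    \qquad\qquad
    Q(\pi) = \sum_{i=1}^n (t_i - t_{i-1})^2 \,.
  \end{displaymath}
  If $s=t$, then $F^\pi$ is the identity and $Q(\pi)=0$.
\end{definition}

\noindent The Euler $\varepsilon$-polygonals of~\cite{CGT} correspond
to steps of length $\varepsilon$, the last one being possibly shorter.

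\begin{theorem}[{\cite[Theorem~2.6]{CGT}}]
  \label{thm:main}
  In the setting above, let
  \begin{displaymath}
    L = e^{(C_u+C_w)T}
    \qquad \mbox{and} \qquad
    \omega(\tau) = 2 \, C_t \, C_w \, \tau \,.
  \end{displaymath}
  \begin{enumerate}
  \item The map $F$ in~\eqref{eq:F} is a local flow.

  \item For all $k \in \mathbb{N}$ and all partitions $\pi$, whenever
    the left hand sides are defined,
    \begin{align}
      \label{eq:consistency}
      d \left( F(k\tau,s+\tau) \, F(\tau,s)x ,\, F((k+1)\tau,s)x \right)
      & \leq k \, \tau \, \omega(\tau) \,,
      \\
      \label{eq:stability}
      d \left( F^\pi x, F^\pi y \right) & \leq L \, d(x,y) \,.
    \end{align}
    Moreover, there is a global process $P$ with domains $\D_t$ such
    that:
    \begin{enumerate}
    \item $P$ is Lipschitz continuous in $(t,s,x) \in \A$.
    \item $P$ is tangent to $F$: for $(\tau,s,x) \in \A_F$ with
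      $\tau>0$,
      \begin{equation}
        \label{eq:tangent}
        \frac1\tau \, d \left( P(s+\tau,s)x, F(\tau,s)x \right)
        \leq L \, C_t \, C_w \, \tau
        \leq \frac{2L}{\ln 2} \int_0^\tau \frac{\omega(\xi)}{\xi} \, \mathrm{d}\xi \,.
      \end{equation}
    \item $P$ is unique. More precisely, let $\tilde P$ be a global
      process with domains $\tilde\D_t \subseteq \D_t$ such that
      $\frac1\tau \, d ( \tilde P(s+\tau,s)x, F(\tau,s)x ) \to 0$ as
      $\tau \to 0+$, uniformly in $(s,x)$. Then $\tilde P$ is a
      restriction of $P$.
    \end{enumerate}

  \item $F(\tau,s)$ maps $\D^\U_s \times \D^\W_s$ into
    $\D^\U_{s+\tau} \times \D^\W_{s+\tau}$, and $P(t,s)$ is defined on
    all of $\D^\U_s \times \D^\W_s$ for every $t \geq s$ in $I$.
  \end{enumerate}
\end{theorem}

\noindent The proof is given in Section~\ref{sec:details}.

Inequalities~\eqref{eq:consistency} and~\eqref{eq:stability} are the
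hypotheses of the generation theorem used in~\cite{CGT}, and the last
term in~\eqref{eq:tangent} is the bound obtained there. That theorem
also requires the domain of $P(t,s)$ to contain a set $\D^3_s$ of data
whose iterated polygonals remain in the domain of $F$. This holds
here, since $P(t,s)$ is defined wherever $F_{t,s}$ is.
In~\cite[Formula~(2.15)]{CGT} the function $\omega$ is printed as
$C_t \, C_u \, \tau$. This is a misprint: the computation
in~\cite[\S~5.1]{CGT} gives $C_t \, C_w \, \tau$ for each of the two
components, and Section~\ref{sec:example} shows that the printed value
fails in general.

\begin{remark}
  \label{rem:unbounded}
  \rm We construct $P(t,s)$ as a limit of polygonals on $[s,t]$, so it
  is unchanged if $I$ is replaced by a subinterval containing $[s,t]$.
  Hence $L$ may be replaced by $e^{(C_u+C_w)\tau}$
  in~\eqref{eq:tangent}. For the same reason, if $I$ is unbounded, the
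  theorem applied to its bounded subintervals gives one process
  defined on all of $I$.
\end{remark}

\section{A Specific Coupled Problem}
\label{sec:example}

Let $\U = \W = \R$, $I = [0,1]$, $g(z) = \min\{|z|,1\}$ and
\begin{displaymath}
  P^w(t,s)u = u - (t-s) \, g(w) \,, \qquad
  P^u(t,s)w = w - (t-s) \, g(u) \,,
\end{displaymath}
with domains equal to $\R$. Definition~\ref{def:param} is satisfied
with $C_t = C_w = 1$ and any $C_u>0$. For $z \in [0,1]$ we have
$F(\tau,s)(z,z) = (1-\tau)(z,z)$. Choose $x = (1,1)$.

The left hand side of~\eqref{eq:consistency} equals $2 k \tau^2$.
Thus~\eqref{eq:consistency} is an equality, and it would be false with
$\omega(\tau) = C_t \, C_u \, \tau$ and $C_u<2$. Next, the polygonals
$(1-\tau/n)^n x$ converge to $P(\tau,0)x = e^{-\tau}x$, so that
\begin{displaymath}
  \frac1\tau \, d \left( P(\tau,0)x, F(\tau,0)x \right)
  = \frac{2 \, (e^{-\tau} - 1 + \tau)}{\tau}
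  = \tau + O(\tau^2) \,.
\end{displaymath}
Hence the coefficient $C_t \, C_w$ in the bound
$e^{(C_u+C_w)\tau} \, C_t \, C_w \, \tau$ of
Remark~\ref{rem:unbounded} cannot be lowered. The same computation
shows that the tangency bound with $\omega(\tau) = C_t \, C_u \, \tau$
fails when $C_u$ is small.

\section{Technical Details}
\label{sec:details}

\subsection{Estimates on Euler Polygonals}

\begin{lemma}
  \label{lem:step}
  For $s \leq r \leq t$ in $I$ and $x,y \in \D_s$,
  \begin{align}
    \label{eq:time}
    d \left( F_{t,s}x, F_{r,s}x \right) & \leq 2 \, C_t \, (t-r) \,,
    \\
    \label{eq:data}
    d \left( F_{t,s}x, F_{t,s}y \right) & \leq e^{(C_u+C_w)(t-s)} \, d(x,y) \,,
    \\
    \label{eq:split}
    d \left( F_{t,r} F_{r,s}x, F_{t,s}x \right)
    & \leq 2 \, C_t \, C_w \, (r-s) \, (t-r) \,.
  \end{align}
  Consequently, for every partition $\pi$ of $[s,t]$,
  \begin{equation}
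    \label{eq:polygonal}
    d \left( F^\pi x, x \right) \leq 2 \, C_t \, (t-s) \,,
    \qquad\qquad
    d \left( F^\pi x, F^\pi y \right) \leq L \, d(x,y) \,.
  \end{equation}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:step}}
  Adding~\eqref{eq:Ht} for the two components gives~\eqref{eq:time}.
  Similarly, \eqref{eq:Hu} and~\eqref{eq:Hw} give~\eqref{eq:data} with
  the factor $e^{C_u(t-s)} + C_w(t-s) \leq e^{(C_u+C_w)(t-s)}$.
  For~\eqref{eq:split}, write $x = (u,w)$ and $F_{r,s}x = (u',w')$.
  Since $P^w$ and $P^u$ are processes,
  \begin{displaymath}
    F_{t,s}x = \left( P^w(t,r)u', P^u(t,r)w' \right) ,
    \qquad
    F_{t,r}F_{r,s}x = \left( P^{w'}(t,r)u', P^{u'}(t,r)w' \right) .
  \end{displaymath}
  Only the parameters differ. By~\eqref{eq:Hw}, the distance between
  these points is at most $C_w \, (t-r) \, d(F_{r,s}x,x)$, and
  $d(F_{r,s}x,x) \leq 2 \, C_t \, (r-s)$ by~\eqref{eq:time}. Finally,
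  \eqref{eq:polygonal} follows by applying~\eqref{eq:time}
  and~\eqref{eq:data} to each step of $\pi$.
\end{proofof}

\begin{lemma}
  \label{lem:refine}
  Set $K = L \, C_t \, C_w$. If $\pi \subseteq \pi'$ are partitions of
  $[s,t]$ and $x \in \D_s$, then
  \begin{displaymath}
    d ( F^\pi x, F^{\pi'} x ) \leq K \left( Q(\pi) - Q(\pi') \right) .
  \end{displaymath}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:refine}}
  If the new points are inserted one at a time, the right hand sides
  telescope. So we may assume that $\pi' = \pi \cup \{b\}$, where
  $a<b<c$ and $a,c$ are consecutive in $\pi$. The two polygonals reach
  the same point $y$ at time $a$, and from time $c$ on both apply the
  map $F^{\pi \cap [c,t]}$, which is $L$-Lipschitz
  by~\eqref{eq:polygonal}. Hence, by~\eqref{eq:split},
  \begin{displaymath}
    d ( F^\pi x, F^{\pi'} x )
    \leq L \, d \left( F_{c,a}y, F_{c,b}F_{b,a}y \right)
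    \leq 2 K \, (b-a) \, (c-b)
    = K \left( Q(\pi) - Q(\pi') \right) ,
  \end{displaymath}
  as claimed.
\end{proofof}

\subsection{Proofs for Section~\ref{sec:results}}

\begin{proofof}{Theorem~\ref{thm:main}}
  Inequality~\eqref{eq:consistency} is~\eqref{eq:split} with
  $r = s+\tau$ and $t = s+(k+1)\tau$, while~\eqref{eq:stability} is
  part of~\eqref{eq:polygonal}. The invariance in~3.\ holds because
  $P^w$ and $P^u$ are processes on their original domains. The rest
  of~3.\ follows once $P$ is constructed on
  $\D_s \supseteq \D^\U_s \times \D^\W_s$.

  \paragraph{1. Construction and Tangency.}
  Fix $(t,s,x) \in \A$. Comparing any two partitions $\pi,\pi'$ of
  $[s,t]$ with $\pi \cup \pi'$ through Lemma~\ref{lem:refine}, we get
  \begin{displaymath}
    d ( F^\pi x, F^{\pi'} x ) \leq K \left( Q(\pi) + Q(\pi') \right) .
  \end{displaymath}
  The partition $\pi_n$ into $n$ equal steps has
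  $Q(\pi_n) = (t-s)^2/n$. Thus $F^{\pi_n}x$ is a Cauchy sequence in
  the complete set $\D_t$, and we define $P(t,s)x \in \D_t$ as its
  limit. Taking $\pi' = \pi_n$ above and letting $n \to +\infty$,
  \begin{equation}
    \label{eq:error}
    d \left( F^\pi x, P(t,s)x \right) \leq K \, Q(\pi)
    \qquad \mbox{for every partition $\pi$ of $[s,t]$.}
  \end{equation}
  For $\pi = \{s,t\}$ this is the first inequality
  in~\eqref{eq:tangent}. The second one is immediate, its right hand
  side being $4K\tau/\ln 2$. Moreover, \eqref{eq:polygonal} passes to
  the limit:
  \begin{equation}
    \label{eq:limit}
    d \left( P(t,s)x, x \right) \leq 2 \, C_t \, (t-s) \,,
    \qquad\qquad
    d \left( P(t,s)x, P(t,s)y \right) \leq L \, d(x,y) \,.
  \end{equation}

  \paragraph{2. $P$ is a Process.}
  Clearly $P(s,s)x = x$. Let $\pi_n$ and $\sigma_n$ divide $[s,r]$ and
  $[r,t]$, respectively, into $n$ equal steps. Then
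  $Q(\pi_n \cup \sigma_n) = Q(\pi_n) + Q(\sigma_n) \to 0$, so
  that~\eqref{eq:error} gives
  \begin{displaymath}
    P(t,s)x
    = \lim_{n \to +\infty} F^{\sigma_n} F^{\pi_n} x
    = \lim_{n \to +\infty} F^{\sigma_n} P(r,s) x
    = P(t,r) \, P(r,s) x \,.
  \end{displaymath}
  The second equality holds because all the maps $F^{\sigma_n}$ are
  $L$-Lipschitz.

  \paragraph{3. Lipschitz Continuity of $F$ and $P$.}
  By~\eqref{eq:limit} and Step~2, the three
  estimates~\eqref{eq:time}--\eqref{eq:split} also hold for $P$, with
  $L$ as the factor in~\eqref{eq:data}. Let $G_{t,s}$ denote either
  $F_{t,s}$ or $P(t,s)$. For $(t,s,x)$ and $(t',s',x')$ in $\A$, with
  $s \leq s'$,
  \begin{align*}
    d \left( G_{t,s}x, G_{t',s'}x' \right)
    & \leq d \left( G_{t,s}x, G_{t',s}x \right)
      + d \left( G_{t',s}x, G_{t',s'}G_{s',s}x \right)
      + L \, d \left( G_{s',s}x, x' \right)
    \\
    & \leq 2 \, C_t \, |t-t'| + 2 \, C_t \, (C_w T + L) \, (s'-s) + L \, d(x,x') \,.
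  \end{align*}
  For $P$, this is~2(a). For $F$, together with $F(0,s)x=x$, it
  proves~1.

  \paragraph{4. Uniqueness.}
  Let $\tilde P$ be as in~2(c), and fix $s<t$ and $x \in \tilde\D_s$.
  Set $h = (t-s)/n$, $t_i = s+ih$ and $y_i = \tilde P(t_i,s)x$. As $i$
  goes from $0$ to $n$, the point $P(t,t_i)y_i$ goes from $P(t,s)x$ to
  $\tilde P(t,s)x$. Therefore, by Step~2 and~\eqref{eq:limit},
  \begin{displaymath}
    d ( \tilde P(t,s)x, P(t,s)x )
    \leq L \sum_{i=1}^n
    d \left( \tilde P(t_i,t_{i-1}) y_{i-1}, P(t_i,t_{i-1}) y_{i-1} \right) .
  \end{displaymath}
  Both $\tilde P$ and $P$ are tangent to $F$, so each summand is
  $o(h)$, uniformly in $i$. Since $nh = t-s$, the right hand side
  tends to $0$ as $n \to +\infty$. This proves~2(c) and completes the
  proof.
\end{proofof}

\end{document}
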